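\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\mz}{\mathbb{Z}^{d}}

\begin{document}

\title{A short proof of the annealed heat kernel bounds for random walk\\on a high-dimensional loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Croydon, Shiraishi and Watanabe established two-sided sub-Gaussian bounds on the annealed heat kernel of the random walk on a loop-erased random walk in $\mz$, $d\geq5$, by way of time-averaged Gaussian bounds for the loop-erased walk itself. We give short proofs of both theorems over the full range of the variables. The upper and lower bounds each come from a first moment estimate on the erased loops. Apart from elementary inequalities, the only input is the classical Gaussian estimate for simple random walk.\\
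\textbf{AMS 2020 MSC:} 60K37 (primary), 60G50, 60J35, 82B41.
\end{abstract}

\section{Introduction}

The purpose of this article is to give an elementary proof of the annealed heat kernel estimates of Croydon, Shiraishi and Watanabe \cite{CSW} for a random walk that moves along a high-dimensional loop-erased random walk. For a fixed environment, the heat kernel of this process is Gaussian in the graph distance. It was shown in \cite{CSW} that averaging over the environment makes it sub-Gaussian in the Euclidean distance, which confirms, in a simpler setting, behaviour predicted for the planar uniform spanning tree in \cite[Remark 1.5]{BCK}.

Nearly all of the difficulty lies in an estimate on the environment, and so we state this first. Fix $d\geq 5$, let $(S_k)_{k\geq0}$ be a simple random walk (SRW) on $\mz$ with $S_0=0$ and law $\Pb$, and let $(L_m)_{m\geq0}$ be its chronological loop-erasure. This is the loop-erased random walk (LERW) of Lawler \cite{Law}; its definition is recalled in Section \ref{sec2}. We write $|\cdot|$ for the Euclidean norm.

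\begin{thm}[{\cite[Theorem 1.1]{CSW}}]\label{lerw}
There are constants $c,C\in(0,\infty)$ and $R\geq1$, depending only on $d$, for which the following holds whenever $x\in\mz\setminus\{0\}$. For each integer $n\geq1$,
\begin{equation}\label{lerwup}
\frac1n\sum_{n\leq m<2n}\Pb(L_m=x)\leq Cn^{-d/2}e^{-c|x|^2/n},
\end{equation}
and, for each real $n\geq|x|$,
\begin{equation}\label{lerwlow}
\frac1n\sum_{n\leq m\leq Rn}\Pb(L_m=x)\geq cn^{-d/2}e^{-C|x|^2/n}.
\end{equation}
\end{thm}

To describe the random walk, let $\mathcal{G}$ be the graph with vertices $L_m$ and edges $\{L_m,L_{m+1}\}$, $m\geq0$. Given $\mathcal{G}$, the process $(X^\mathcal{G}_t)_{t\geq0}$ starts at $0$ and, at rate one, jumps to a uniformly chosen neighbour in $\mathcal{G}$. Its annealed law $\mathbb{P}$ is obtained by integrating this conditional law against $\Pb$. The main theorem is as follows, where $\wedge$ and $\vee$ denote minimum and maximum.

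\begin{thm}[{\cite[Theorem 1.3]{CSW}}]\label{main}
Let $\varepsilon>0$. There are constants $c,C\in(0,\infty)$, depending only on $d$ and $\varepsilon$, such that, if $x\in\mz$ and $t\geq\varepsilon|x|$, then
\begin{align*}
\mathbb{P}\left(X^\mathcal{G}_t=x\right)&\leq C\left(1\wedge|x|^{2-d}\right)\left(1\wedge t^{-1/2}\right)\exp\left(-c\left(\frac{|x|^4}{1\vee t}\right)^{1/3}\right),\\
\mathbb{P}\left(X^\mathcal{G}_t=x\right)&\geq c\left(1\wedge|x|^{2-d}\right)\left(1\wedge t^{-1/2}\right)\exp\left(-C\left(\frac{|x|^4}{1\vee t}\right)^{1/3}\right).
\end{align*}
\end{thm}

The only earlier proof of which we are aware is that of \cite{CSW}. It treats Theorem \ref{lerw} in four cases, since each bound is handled separately for $n<|x|^2$ and $n\geq|x|^2$. For $n<|x|^2$, the upper bound relies on an estimate of Barlow and J\'arai \cite[Corollary 3.10]{BJ} for the length of a LERW conditioned on its past, which rests in turn on a boundary Harnack inequality. The lower bound in that range is obtained by steering the walk through a tube of boxes and producing cut times in each by a second moment argument. The lower bound for $n\geq|x|^2$ requires another geometric construction, together with time reversal and a separation lemma for three walks.

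Here we compare the clocks of $S$ and $L$ directly, which removes the need for both the spatial constructions and the division into ranges. For the upper bound, we use that the erased loops have bounded mean length conditionally on $L$. Hence, given that $L_m=x$, the walk $S$ is likely to be at $x$ at some time of order $m$. For the lower bound, we introduce a single change of measure, under which the steps remain independent. A bounded number of them are prescribed, and the other steps up to time $k$ are alternately biased towards $x$ and left unchanged. The unchanged steps supply all the local estimates that we need. One union bound then shows that, given $S_k=x$, no time in $\{0,\dots,k\}$ is likely to belong to a long erased loop. Applied to the time $k$, this shows that $x$ is not erased. Averaged over all the times, it shows that $L$ needs order $k$ steps to reach $x$. Finally, we deduce Theorem \ref{main} by conditioning on the time at which $L$ hits $x$, as in \cite{CSW}, but with one cut-off in place of a sum over scales.

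Several of the ingredients are borrowed. The bound on the conditional mean length of the erased loops (Lemma \ref{clock}, which we prove for completeness) is taken from Hutchcroft \cite[Section 5]{Hut}, and the path decomposition behind it is classical, see \cite{LL}. Prescribing a few straight steps so as to make an intersection estimate small is a device from the proof of \cite[Lemma 3.2]{BJ}, and it also appears in \cite{CSW}. The observation that long loops are negligible when $d\geq5$ goes back to \cite{Law}, and adding a drift is Cram\'er's method for large deviation lower bounds. What we contribute is the way these are combined, in particular in Definition \ref{Qdef} and Lemma \ref{long}.

Section \ref{sec2} fixes notation and records the SRW bounds that we use. Theorem \ref{lerw} is proved in Section \ref{sec3}, and Theorem \ref{main} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

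\subsection{Notation and constants}

We write $e_1,\dots,e_d$ for the standard basis of $\mz$, $\|\cdot\|_1$ for the $\ell_1$-norm, and $\xi_i=S_i-S_{i-1}$, $i\geq1$, for the steps of $S$. The symbols $c$ and $C$ stand for positive, finite constants that may differ from one appearance to the next. Unless we say otherwise, they depend on $d$ alone.

\subsection{Loop-erasure}

Since $S$ is transient, we can set $\sigma_{-1}=-1$ and then define recursively
\[L_m=S_{\sigma_{m-1}+1},\qquad\sigma_m=\max\{k:\:S_k=L_m\},\qquad m\geq0.\]
The path $L$ is self-avoiding, and $\sigma_m\geq m$. We call the sets
\[I_m=\{\sigma_{m-1}+1,\dots,\sigma_m\},\qquad m\geq0,\]
\emph{blocks}. They partition $\mathbb{Z}_+=\{0,1,\dots\}$, and $S$ is at $L_m$ at both the first and the last time in $I_m$. The restriction of $S$ to $I_m$ is the loop erased at $L_m$, and its length is $\ell_m=\#I_m-1$, which may be zero. For $x\in\mz$, let $\tau_x$ be the unique $m$ with $L_m=x$, and put $\tau_x=\infty$ if there is no such $m$.

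\subsection{Estimates for simple random walk}

Let $p_k(y)=\Pb(S_k=y)$. In every dimension $d\geq1$, one has for $k\geq1$ and $y\in\mz$ that
\begin{align}
p_k(y)&\leq Ck^{-d/2}e^{-c|y|^2/k},\label{gup}\\
p_k(y)&\geq ck^{-d/2}e^{-C|y|^2/k}\qquad\text{if }k-\|y\|_1\in\{0,2,4,\dots\}.\label{glow}
\end{align}
See \cite[Theorem 6.28]{Bar}. (The lower bound is often stated for $p_k(y)+p_{k+1}(y)$, the second term of which vanishes under our parity condition.)

Returning to $d\geq5$, we note two consequences of \eqref{gup}. The first is that
\begin{equation}\label{atom}
\sup_{y\in\mz}p_k(y)\leq C(1+k)^{-d/2},\qquad k\geq0.
\end{equation}
For the second, split the exponential in \eqref{gup} into two equal factors. This gives, for $x\neq0$ and $w\in(0,\infty]$,
\begin{equation}\label{green}
\sum_{1\leq k\leq w}p_k(x)\leq Ce^{-c|x|^2/w}\sum_{k\geq1}\left(k\vee|x|^2\right)^{-d/2}\leq C|x|^{2-d}e^{-c|x|^2/w}.
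\end{equation}

\section{Estimates for the loop-erased random walk}\label{sec3}

We will obtain Theorem \ref{lerw} from the following comparison between $L$ and $S$, the two parts of which are proved in the two subsections below.

\begin{prop}\label{compare}
There are a constant $K\geq1$ and an integer $r\geq1$, depending only on $d$, such that the following statements hold for all $x\in\mz\setminus\{0\}$.
\begin{enumerate}
\item[(a)] If $1\leq u\leq w\leq\infty$, then
\[\sum_{u\leq m\leq w}\Pb(L_m=x)\leq2\sum_{u\leq k\leq Kw}p_k(x).\]
\item[(b)] If $k\geq9dr|x|$ is an integer with the same parity as $\|x\|_1$, then
\[\Pb\left(\frac{k}{4r}\leq\tau_x\leq k,\:\sigma_{\tau_x}=k\right)\geq ck^{-d/2}e^{-C|x|^2/k}.\]
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{lerw}]
For \eqref{lerwup}, take $u=n$ and $w=2n-1$ in part (a), and apply \eqref{gup} to each term. For \eqref{lerwlow}, note that $[9drn,10drn]$ contains at least $n$ integers $k$ with the parity of $\|x\|_1$. The corresponding events in part (b) are disjoint, and each implies $n\leq\tau_x\leq10drn$. Adding their probabilities gives \eqref{lerwlow} with $R=10dr$.
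\end{proof}

\subsection{Upper bound}

Since $d\geq5$, it follows from \eqref{atom} that $\beta:=\sum_{l\geq1}lp_l(0)$ is finite.

\begin{lem}[{cf.\ \cite[Section 5]{Hut}}]\label{clock}
For $m\geq1$, we have $\Eb(\sigma_m\mid L_0,\dots,L_m)\leq(1+2\beta)m$.
\end{lem}

\begin{proof}
Let $\gamma=(\gamma_0,\dots,\gamma_m)$ be a value that $(L_0,\dots,L_m)$ takes with positive probability. Write $a_j(l)$ for the probability that a SRW from $\gamma_j$ is at $\gamma_j$ at time $l$ and has not yet visited $\{\gamma_0,\dots,\gamma_{j-1}\}$. Write $\mathrm{Es}(\gamma)$ for the probability that a SRW from $\gamma_m$ avoids $\gamma$ at all positive times.

We have $(L_0,\dots,L_m)=\gamma$ precisely when $S$ makes a loop at $\gamma_0$, steps to $\gamma_1$, makes a loop there that avoids $\gamma_0$, and so on, and does not return to $\gamma$ after its loop at $\gamma_m$. These loops are necessarily the erased ones, and so the Markov property gives
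\[\Pb\left(L_j=\gamma_j,\:\ell_j=l_j\text{ for }0\leq j\leq m\right)=(2d)^{-m}\,\mathrm{Es}(\gamma)\prod_{j=0}^ma_j(l_j).\]
Thus the conditional law of $\ell_j$ is proportional to $a_j$. As $a_j(0)=1$ and $a_j(l)\leq p_l(0)$, its mean is at most $\beta$. The result follows because $\sigma_m=m+\ell_0+\dots+\ell_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}(a)]
Put $K=2+4\beta$. By Lemma \ref{clock} and Markov's inequality,
\[\Pb(L_m=x)\leq2\Pb\left(L_m=x,\:m\leq\sigma_m\leq Km\right).\]
As $m$ ranges over $[u,w]$, the events on the right-hand side are disjoint, and each implies that $S_k=x$ for some $k\in[u,Kw]$, namely $k=\sigma_m$. Summing over $m$ gives the claim.
\end{proof}

\subsection{Lower bound}

For now, let $r\geq1$ be an arbitrary integer. It will be chosen at the end of the subsection, and until then \emph{the constants $c$ and $C$ do not depend on $r$}. Fix $x\neq0$ and an integer $k\geq9dr|x|$ with the parity of $\|x\|_1$. By reflection symmetry, we may suppose that all the coordinates of $x$ are non-negative.

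Let $N$ and $N'$ be the numbers of odd and even integers in $(r,k-r]$, respectively. Both lie in $[k/3,k/2]$. We set
\[z=x+re_1+re_2,\qquad v=z/N.\]
Since $|z|\leq3r|x|$, we have
\begin{equation}\label{drift}
|v|\leq\frac{9r|x|}{k}\leq\frac1d,
\end{equation}
which ensures that the probabilities in the next definition are non-negative.

\begin{dfn}\label{Qdef}
Let $\Qb$ be the law under which $S_0=0$ and the steps $\xi_i$ are independent, with the following distributions.
\begin{itemize}
\item \emph{Forced steps:} $\xi_i=-e_1$ for $i\in(0,r]$, $\xi_i=-e_2$ for $i\in(k-r,k]$, and $\xi_i=e_3$ for $i\in(k,k+r]$.
\item \emph{Tilted steps:} for odd $i\in(r,k-r]$,
\[\Qb(\xi_i=e)=\frac{1+d\,(v\cdot e)}{2d},\qquad e\in\{\pm e_1,\dots,\pm e_d\}.\]
\item \emph{Free steps:} every other $\xi_i$ is uniform on $\{\pm e_1,\dots,\pm e_d\}$.
\end{itemize}
\end{dfn}

Only finitely many steps have been altered, so $\Qb$ is absolutely continuous with respect to $\Pb$, and $L$ is defined $\Qb$-almost surely. Let $T$ be the sum of the tilted steps, and consider the event
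\[A=\left\{S_k=x,\:|T-z|\leq\sqrt{k}\right\}.\]
We first estimate its probability and the cost of the change of measure.

\begin{lem}\label{cost}
It holds that $\Qb(A)\geq ck^{-d/2}$. Moreover, for every event $B$,
\begin{equation}\label{transfer}
\Qb(A\cap B)\leq(2d)^{3r}\exp\left(d+\frac{81dr^2|x|^2}{k}\right)\Pb(B).
\end{equation}
\end{lem}

\begin{proof}
A tilted step has mean $v$. Hence $T$ has mean $z$, and $|T-z|^2$ has mean at most $N\leq k/2$. By Chebyshev's inequality, $\Qb(|T-z|\leq\sqrt{k})\geq1/2$. On this event,
\[\|z-T\|_1\leq\sqrt{dk}\leq k/3\leq N',\qquad\|z-T\|_1\equiv k-N\equiv N'\pmod2.\]
Now, $S_k=x$ if and only if the $N'$ free steps up to time $k$ add up to $z-T$. Given $T$, this has probability $p_{N'}(z-T)$, which is at least $ck^{-d/2}$ on the event above, by \eqref{glow}. This proves the first claim.

For the second, the inequality $1+y\leq\exp(y)$ shows that the density of $\Qb$ with respect to $\Pb$ is at most $(2d)^{3r}\exp(d\,(v\cdot T))$. On $A$,
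\[v\cdot T\leq N|v|^2+|v|\sqrt{k}\leq1+k|v|^2,\]
and so \eqref{transfer} follows from \eqref{drift}.
\end{proof}

Say that a time is \emph{bad} if its block has more than $r$ elements, and \emph{good} otherwise. The next lemma is the main step of the argument.

\begin{lem}\label{long}
For every $s\in\{0,\dots,k\}$,
\[\Qb\left(S_k=x,\:s\text{ is bad}\right)\leq Cr^{-1/2}k^{-d/2}.\]
\end{lem}

\begin{proof}
On the event in question, the first and last times $i$ and $j$ in the block of $s$ satisfy
\begin{equation}\label{pairs}
0\leq i\leq s\leq j,\qquad j-i\geq r,
\end{equation}
and also $U=0$ and $V=x$, where
\[U=S_j-S_i,\qquad V=S_i+S_k-S_j.\]
We will bound $\Qb(U=0,\,V=x)$ for each deterministic pair $(i,j)$ as at \eqref{pairs}, and then sum. Observe that $U$ is the sum of the $a:=j-i$ steps indexed by $(i,j]$. Similarly, $V$ is a signed sum of $b:=i+|k-j|$ distinct steps: those indexed by $(0,i]$ and $(j,k]$ are added, and those indexed by $(k,j]$ are subtracted. (At least one of the last two intervals is empty.)

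We start by showing that
\begin{equation}\label{single}
\Qb(U=0)\leq Ca^{-d/2},\qquad\Qb(V=x)\leq C(1+b)^{-d/2}\mathbf{1}_{\{b>r\}}.
\end{equation}
The forced terms of $U$ belong to $\{-e_1,-e_2,e_3\}$, so the $\ell_1$-norm of their sum equals their number. Hence $U=0$ is impossible unless at least half of the terms of $U$ are unforced. Taking signs into account, the forced terms of $V$ belong to $\{-e_1,-e_2,-e_3\}$, whereas $x$ is non-zero and has non-negative coordinates. Hence $V=x$ is impossible unless $V$ has strictly more unforced terms than forced ones. In particular, it is impossible when $b\leq r$, as there are then no unforced terms.

Next, the indices in either sum form at most two intervals, and tilted and free steps alternate in $(r,k-r]$. If the sum has $f$ free terms, it therefore has at most $2f+2$ unforced ones. In the cases that were not just excluded, this means that $1+f\geq a/4$ for $U$, and $1+f\geq b/4$ for $V$. The signed sum of the free terms has law $p_f$ and is independent of the remaining terms, and so \eqref{atom} yields \eqref{single}.

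We now combine the two constraints. Each of the $N'\geq k/3$ free steps up to time $k$ appears in exactly one of $U$ and $V$. Consequently, one of the two sums contains at least $k/6$ free steps that are absent from the other. Condition on all the steps apart from these. The latter sum is then determined, while by \eqref{atom} the former takes any given value with probability at most $Ck^{-d/2}$. Therefore
\begin{equation}\label{joint}
\Qb(U=0,\:V=x)\leq Ck^{-d/2}\left(\Qb(U=0)+\Qb(V=x)\right).
\end{equation}

Among the pairs at \eqref{pairs}, at most $l+1$ have $a=l$, and at most $2l+1$ have $b=l$. Summing \eqref{joint} and applying \eqref{single}, we arrive at
\[\Qb\left(S_k=x,\:s\text{ is bad}\right)\leq Ck^{-d/2}\sum_{l\geq r}l^{1-d/2}\leq Cr^{-1/2}k^{-d/2},\]
where the last inequality uses $d\geq5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}(b)]
By Lemmas \ref{cost} and \ref{long}, we can fix $r$, depending only on $d$, such that
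\[\Qb(s\text{ is bad}\mid A)\leq\frac16,\qquad0\leq s\leq k.\]
Let $A'\subseteq A$ be the event on which, in addition, $k$ is good and at least half of the times in $\{0,\dots,k\}$ are good. Markov's inequality gives $\Qb(A'\mid A)\geq1-\frac16-\frac13=\frac12$, and thus $\Qb(A')\geq ck^{-d/2}$.

On $A'$, the block $I_m$ that contains $k$ lies within $[k-r,k+r]$. During this interval the forced steps make $S$ self-avoiding, $\Qb$-almost surely, and so $I_m=\{k\}$. In other words, $\tau_x=m$ and $\sigma_m=k$, and in particular $1\leq m\leq k$. Furthermore, the blocks $I_0,\dots,I_m$ partition $\{0,\dots,k\}$, and no block contains more than $r$ good times. It follows that
\[\frac k2\leq r(m+1)\leq2rm.\]
Hence, if $B$ is the event in Proposition \ref{compare}(b), then $\Qb(A\cap B)\geq\Qb(A')\geq ck^{-d/2}$. Since $r$ is now a constant, \eqref{transfer} completes the proof.
\end{proof}

\section{Heat kernel estimates for the random walk on the trace}\label{sec4}

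It remains to prove Theorem \ref{main}. Let $Y$ be a discrete-time SRW on $\mathbb{Z}$ started from $0$, let $\Pi$ be an independent Poisson process of rate one, and write $q_t(m)$ for the probability that $|Y_{\Pi_t}|=m$. The map $L_m\mapsto m$ identifies $\mathcal{G}$ with $\mathbb{Z}_+$, and turns $X^\mathcal{G}$ into a copy of $(|Y_{\Pi_t}|)_{t\geq0}$. Thus, as observed in \cite{CSW},
\begin{equation}\label{decomp}
\mathbb{P}\left(X^\mathcal{G}_t=x\right)=\sum_{m\geq0}q_t(m)\Pb(\tau_x=m).
\end{equation}
The bounds on $q_t$ that we need are standard, and follow quickly from \eqref{gup} and \eqref{glow} in dimension one.

\begin{lem}\label{line}
For $t>0$ and $m\in\mathbb{Z}_+$,
\begin{equation}\label{qup}
q_t(m)\leq Ct^{-1/2}\left(e^{-cm^2/t}+e^{-ct}\right).
\end{equation}
Moreover, for each $\delta\in(0,1]$, there are $c_\delta,C_\delta\in(0,\infty)$ such that
\begin{equation}\label{qlow}
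q_t(m)\geq c_\delta t^{-1/2}e^{-C_\delta m^2/t}\qquad\text{whenever }t\geq\delta(1\vee m).
\end{equation}
\end{lem}

\begin{proof}
By Chernoff's bound, the probability that $\Pi_t\notin[t/2,2t]$ is at most $2e^{-ct}\leq Ct^{-1/2}e^{-ct/2}$. Applying \eqref{gup} on the complementary event gives \eqref{qup}.

For \eqref{qlow}, suppose first that $t\geq2(1\vee m)$, and consider the event that $\Pi_t$ lies in $[t/2,2t]$ and has the parity of $m$. For either parity, its probability is bounded away from zero on bounded subsets of $[2,\infty)$ and tends to $1/2$ as $t\to\infty$, so it is at least $c$. On this event $\Pi_t\geq1\vee m$, and \eqref{glow} gives the claim. If instead $\delta(1\vee m)\leq t<2(1\vee m)$, then we ask for exactly $m$ jumps, all to the right, to see that
\[q_t(m)\geq e^{-t}\frac{(t/2)^m}{m!}\geq e^{-2-2m}(\delta/2)^m.\]
This suffices, because $m\leq2m^2/t$ and $t^{-1/2}\leq\delta^{-1/2}$ in this range.
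\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\varepsilon\leq1$, and from now on constants are allowed to depend on $\varepsilon$. When $x=0$, the probability to be estimated is $q_t(0)$. This lies in $[e^{-1},1]$ for $t\leq1$, and is comparable to $t^{-1/2}$ for $t\geq1$ by Lemma \ref{line}.

Suppose that $x\neq0$, and put
\[n=\left(|x|^2t\right)^{1/3},\qquad\lambda=\left(\frac{|x|^4}{t}\right)^{1/3}=\frac{|x|^2}{n}=\frac{n^2}{t}.\]
The assumption $t\geq\varepsilon|x|$ implies that
\begin{equation}\label{range}
t\geq\varepsilon,\qquad\varepsilon|x|\leq n\leq t/\varepsilon,\qquad\lambda\leq t/\varepsilon^2.
\end{equation}
In particular, $1\vee t$ is comparable to $t$, and so it is enough to bound \eqref{decomp} above and below by expressions of the form $C|x|^{2-d}t^{-1/2}e^{-c\lambda}$.

For the upper bound, Proposition \ref{compare}(a) and \eqref{green} show that
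\[\Pb(\tau_x\leq n)\leq C|x|^{2-d}e^{-c\lambda},\qquad\Pb(\tau_x<\infty)\leq C|x|^{2-d}.\]
(The first probability is zero if $n<1$.) Splitting the sum in \eqref{decomp} at $n$, and using \eqref{qup} and \eqref{range}, we obtain
\[\mathbb{P}\left(X^\mathcal{G}_t=x\right)\leq Ct^{-1/2}\left(\Pb(\tau_x\leq n)+\left(e^{-c\lambda}+e^{-ct}\right)\Pb(\tau_x<\infty)\right)\leq C|x|^{2-d}t^{-1/2}e^{-c\lambda}.\]

For the lower bound, let $n'=(n/\varepsilon)\wedge|x|^2$. Then $|x|\leq n'\leq|x|^2$ and $|x|^2/n'\leq1+\lambda$, and so applying \eqref{lerwlow} with $n'$ in place of $n$ yields
\[\Pb(\tau_x\leq Rn/\varepsilon)\geq c(n')^{1-d/2}e^{-C|x|^2/n'}\geq c|x|^{2-d}e^{-C\lambda}.\]
By \eqref{range}, the bound \eqref{qlow} with $\delta=\varepsilon^2/R$ applies to every $m\leq Rn/\varepsilon$, and for such $m$ it gives $q_t(m)\geq ct^{-1/2}e^{-C\lambda}$. Keeping only these terms in \eqref{decomp}, we conclude that
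\[\mathbb{P}\left(X^\mathcal{G}_t=x\right)\geq c|x|^{2-d}t^{-1/2}e^{-C\lambda}.\qedhere\]
\end{proof}

\end{document}
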